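# An Open String Tachyon Action From Disk Amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed-form action of Dirac-Born-Infeld (DBI) type for slowly varying deformations of the rolling tachyon. We show that it reproduces the disk amplitudes of any number of tachyons and massless bosons through fourth order in the small momenta, in both the bosonic string and the superstring. The usual tachyon DBI action, which was proposed as a summary of the second order terms, turns out not to reproduce them.

## 1. Introduction

A non-BPS D$p$-brane of tension $\tau_p$ is often modelled by the action [1]

$$
S=-\tau_p\int d^{p+1}x\,\frac{1}{\cosh\tilde T}\sqrt{-\det\left(\eta_{\mu\nu}+\partial_\mu\tilde T\partial_\nu\tilde T+\partial_\mu Y^I\partial_\nu Y^I+F_{\mu\nu}\right)}\,. \tag{1.1}
$$

We absorb $2\pi\alpha'$ into $F$ and choose units in which the tachyon has $m^2=-1$. Thus $\alpha'=\frac12$ in type II string theory and $\alpha'=1$ in the bosonic string.

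Kutasov and Niarchos [2] explained in what sense a field with a string scale mass can have an effective action. One considers profiles

$$
T\propto T_+(x^\mu)\,e^{x^0}+T_-(x^\mu)\,e^{-x^0} \tag{1.2}
$$

with slowly varying $T_\pm$, and asks for the action that generates the corresponding string amplitudes at second order in the spatial momenta. They obtained the tachyon part of (1.1) from two conditions. The first is that constant $T_\pm$ solve the equations of motion (see also [3]). The second is a conjecture, that the on-shell Lagrangian equals the disk partition sum with the zero mode of $x^0$ left unintegrated.

To our knowledge, the problem currently stands as follows.

1. The second order term in the $2n$-tachyon amplitude is fixed by factorization up to one constant for each $n$ [2,4]. Niarchos [4] computed this constant for $n=2$, where it served to fix a normalization. The constants for $n\geq3$ were not computed.
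2. The partition sum is known to second order in gradients of $T_+$ [5], but its comparison with (1.1) depends on the scheme.
3. The arguments of [2,4] exclude backgrounds with $T_+T_-\neq0$.
4. In the bosonic string they lead to Lagrangians that are singular at the open string vacuum [2,6].
5. The couplings to massless fields have not been derived in this regime; see the remarks in [7].

Four-point couplings of the form (1.1), with another potential, also arise when different terms of an amplitude are expanded in different sets of Mandelstam variables [8]. That expansion does not refer to the regime (1.2).

In this note we solve the problem posed in [2] directly from the amplitudes, and carry the solution to the next order. In terms of $\Phi_\pm=T_\pm e^{\pm x^0}$, the answer is

$$
S=-\tau_p\int d^{p+1}x\,\sqrt{1-\Phi_+\Phi_-}\,\sqrt{-\det\left(\eta_{\mu\nu}+\frac{\partial_{(\mu}\Phi_+\partial_{\nu)}\Phi_-}{1-\Phi_+\Phi_-}+\partial_\mu Y^I\partial_\nu Y^I+F_{\mu\nu}\right)}\,, \tag{1.3}
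$$

where the symmetrization includes a factor $\frac12$. This action is the same for the bosonic and type II theories, and is analytic at the open string vacuum. It is correct to all orders in the fields, including the massless ones, through fourth order in the small momenta.

## 2. An action for $T_+$ and $T_-$

As in [2,4], we continue $x^0\to ix$ and regard amplitudes as analytic functions of the momenta. Assign a charge $\eta_i=\pm1$ to a quantum of $\Phi_\pm$, and $\eta_i=0$ to a massless boson. Displaying the $x$ component first, the momenta and polarizations of interest are

$$
P_i=(\eta_i+q_i,\ \vec k_i),\qquad \zeta_i=(z_i,\ \vec\xi_i),\qquad \vec k_i=O(\epsilon),\quad q_i=O(\epsilon^2). \tag{2.1}
$$

The mass shell is $P_i^2=\eta_i^2$, and momentum conservation requires $\sum_i\eta_i=0$. The small invariants are

$$
s_{ij}=P_i\cdot P_j-\eta_i\eta_j=O(\epsilon^2),\qquad e_{ij}=\zeta_i\cdot P_j-z_i\eta_j=O(\epsilon). \tag{2.2}
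$$

They obey $s_{ii}=e_{ii}=0$ and $\sum_js_{ij}=\sum_je_{ij}=0$.

Let $\mathcal A_N$ be the $N$-point disk amplitude of such states on a single unstable brane, and let $\mathcal A_N^{\rm eff}$ be the tree amplitude of (1.3). We will show that, for every $N$ and generic ratios of the invariants,

$$
\mathcal A_N-\mathcal A_N^{\rm eff}=O(\epsilon^5). \tag{2.3}
$$

If all the external states are tachyons, only the $s_{ij}$ appear and the error is $O(\epsilon^6)$. The tachyon amplitudes themselves are of order $\epsilon^2$.

Some remarks are useful before the derivation.

(a) The two fields do not double the tachyon. To linear order the canonical real field is $T=(\Phi_++\Phi_-)/\sqrt2$, and $\Phi_\pm$ contains its Fourier modes with $P_x$ near $\pm1$. The symmetry $\Phi_\pm\to e^{\pm i\alpha}\Phi_\pm$ keeps the internal lines of tree diagrams in the same ranges.

(b) In (1.3), as on the disk, the $Y^I$ behave as components of the gauge field along directions that carry no momentum. We therefore omit them and call all the massless bosons photons.

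(c) We use the following standard properties of disk integrals [9]. For a fixed cyclic ordering, the amplitude is polynomial in the polarizations, gauge invariant, and meromorphic in the scalar products. Its poles are simple. They occur when the total momentum of a set of adjacent legs satisfies $P^2=1,0,-1,\dots$, and poles in partially overlapping channels do not occur simultaneously. The residues at the tachyon and photon poles are products of lower amplitudes. These properties follow from free field operator products and hold in any number of dimensions.

(d) Several ideas below are borrowed. The $SU(2)$ structure of the marginal tachyon deformation is due to [10,11], and its superstring version to [12]. Sigma model amplitudes were extracted from disk integrals summed over orderings in [13], and from disk integrals with shifted invariants in [14]. The use of momentum rescalings to reconstruct amplitudes from soft limits comes from [15]. The auxiliary Lagrangian (3.3) is an $SU(2)$ case of the "extended DBI" theory of [16,17]. Our results are the covariant action (1.3), the matching (2.3), and the consequences drawn in section 4.

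## 3. Matching the disk amplitudes

We will show that both sets of amplitudes vanish in certain soft limits and that they agree for $N=4$. An induction on $N$ then gives (2.3).

We begin by simplifying the kinematics. Both $\mathcal A_N$ and $\mathcal A_N^{\rm eff}$ are functions of scalar products, given by formulas that do not involve the dimension. We may therefore compare them in a dimension large enough that there are no Gram determinant constraints. Any complex symmetric matrix is then a Gram matrix. Hence any values of $s_{ij}$, $e_{ij}$, $z_i$ and $\zeta_i\cdot\zeta_j$ allowed by the linear constraints can be realized with all $q_i=0$:

$$
P_i=(\eta_i,\vec k_i),\qquad \vec k_i^{\,2}=0,\qquad \sum_i\vec k_i=0,\qquad s_{ij}=\vec k_i\cdot\vec k_j,\qquad e_{ij}=\vec\xi_i\cdot\vec k_j. \tag{3.1}
$$

We work with (3.1) for the rest of this section. The order in $\epsilon$ is now the degree in the $\vec k_i$. By a soft limit we mean $\vec k_i\to0$ for one leg, with the other momenta generic.

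**Soft limits in the field theory.** With the momenta (3.1), every line of a tree diagram has $P_x$ equal to its charge. The amplitudes are thus those of the theory obtained by substituting

$$
\Phi_\pm=\sin\beta\;e^{\pm i(x+\varphi)},\qquad A_x=\gamma, \tag{3.2}
$$

where $\beta,\varphi,\gamma$ and the remaining components $A_m$ are independent of $x$.

The target space metric in (1.3) becomes $d\beta^2+\tan^2\!\beta\,(dx+d\varphi)^2$. The matrix $M$ under the determinant therefore has entries

$$
M_{xx}=\frac1{\cos^2\beta},\qquad M_{xm}=\tan^2\!\beta\,\partial_m\varphi-\partial_m\gamma,\qquad M_{mx}=\tan^2\!\beta\,\partial_m\varphi+\partial_m\gamma .
$$

Use $\det M=M_{xx}\det(M_{mn}-M_{mx}M_{xn}/M_{xx})$. The factor $\sqrt{M_{xx}}$ cancels the prefactor $\cos\beta$, and the Euclidean Lagrangian, in units of $\tau_p$, is

$$
\begin{gathered}
\mathcal L=\sqrt{\det\left(\delta_{mn}+g_{mn}+B_{mn}+F_{mn}\right)},\\
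g=d\beta^2+\sin^2\!\beta\,d\varphi^2+\cos^2\!\beta\,d\gamma^2,\qquad B=\sin^2\!\beta\;d\varphi\wedge d\gamma .
\end{gathered} \tag{3.3}
$$

Here $g$ is the metric of the unit three-sphere, and $dB$ is twice its volume form. Coordinates regular at the vacuum are

$$
\vec\pi=(\sin\beta\cos\varphi,\ \sin\beta\sin\varphi,\ \cos\beta\sin\gamma).
$$

The Lagrangian is even under $(\vec\pi,A_m)\to(-\vec\pi,-A_m)$, so $\mathcal A_N^{\rm eff}$ vanishes for odd $N$. Every vertex has at least two derivatives, so all terms in $\mathcal A_N^{\rm eff}$ have degree at least two.

The rotation $\delta\vec\pi=\vec c\,\sqrt{1-\vec\pi^2}$ preserves $g$ and $dB$. It changes $B$ by $d\Lambda$, with $\Lambda$ at least quadratic in $\vec\pi$, and is a symmetry when combined with $\delta A=-\Lambda$. Its Noether current is $\vec c\cdot\partial_m\vec\pi$ plus terms at least cubic in the fields.

Evaluate the conservation law on the perturbative solution generated by $N-1$ plane waves. The linear term gives the amplitude with one more quantum of $\vec\pi$, of momentum $\vec k$. The other terms give $\vec k$ contracted with products of at least three off-shell subamplitudes. Each subamplitude contains at most $N-3$ of the original waves, and is finite as $\vec k\to0$. The amplitude therefore vanishes in this limit; this is the usual Adler zero. The same argument applies to $A_m$, with $\partial_m(\partial\mathcal L/\partial F_{mn})=0$ as the conservation law. Thus $\mathcal A^{\rm eff}_N$ vanishes in every soft limit for $N\geq6$.

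**Soft limits in string theory.** The amplitude $\mathcal A_N$ is a sum over cyclic orderings of integrals

$$
A(\text{ordering})\propto\int_{\rm ordered}\frac{d^Ny}{{\rm vol}\,PSL(2,\mathbb R)}\;R(y)\prod_{i<j}|y_{ij}|^{2\alpha's_{ij}}. \tag{3.4}
$$

The important point is that $R$ is a single rational function, the same for all orderings. Contractions of $\partial X$, worldsheet fermions and superghosts are rational, so only the factor $\prod|y_{ij}|^{2\alpha'\eta_i\eta_j}$ needs attention. In the bosonic string its exponents are even integers. In type II they are $\pm1$ for each pair of tachyons, but each tachyon vertex operator also carries a boundary fermion, or equivalently a Chan-Paton cocycle [12]. These contribute $\prod{\rm sgn}(y_{ij})$ over the same pairs, which removes the absolute values.

Since $\sum_{i<j}s_{ij}=0$, scale invariance makes $R$ homogeneous of degree $-N$. Being rational, it satisfies $R(-y)=(-1)^NR(y)$. For odd $N$ each ordering cancels against its reverse, and $\mathcal A_N=0$.

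Now fix the cyclic order of legs $2,\dots,N$, and let $A_j$ be the amplitude with leg 1 inserted just after leg $j$. Closing the $y_1$ contour above or below the real axis gives the monodromy relations [18]

$$
\sum_{j=2}^Ne^{\pm i\theta_j}A_j=0,\qquad \theta_j=2\pi\alpha'(s_{12}+\dots+s_{1j}).
$$

There are no further phases, because $R$ is rational. Averaging the two relations, we find

$$
\sum_{j=2}^NA_j=\sum_{j=2}^N(1-\cos\theta_j)\,A_j. \tag{3.5}
$$

Take $N\geq6$ and let $\vec k_1\to0$. The only channels of $A_j$ that approach a pole are the two formed by leg 1 and one of its neighbours. These overlap, so $A_j$ diverges at most like $1/k_1$. The factor $1-\cos\theta_j$ is $O(k_1^2)$, so (3.5) tends to zero. Summing over the orderings of the other legs, we conclude that $\mathcal A_N$ vanishes in every soft limit, whether the soft leg is a tachyon or a photon.

We need this statement separately at each order in $\epsilon$. A set $S$ of legs with total charge $m$ has $P_S^2=m^2+\vec k_S^{\,2}$. The only poles near $s_{ij}=0$ are therefore the tachyon for $|m|=1$ and the photon for $m=0$, both at $\vec k_S^{\,2}=0$. If $S$ has an even number of legs, the residue in $\mathcal A_N$ contains an odd-point amplitude and vanishes.

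It follows that $\mathcal A_N\prod_S\vec k_S^{\,2}$ is holomorphic near $s_{ij}=0$, where the product runs over the distinct channels with $|S|$ odd and $3\leq|S|\leq N-3$. Its Taylor series expresses $\mathcal A_N$ as a sum of homogeneous rational functions with at most simple poles. The soft loci are invariant under a common rescaling of the $\vec k_i$, and none of the denominators vanishes identically on them. Each homogeneous term therefore has the soft zeros.

**Four-point amplitudes.** There are three cases: four tachyons, two photons and two tachyons, and four photons. With $\rho=\Phi_+\Phi_-$, the quartic terms of the Euclidean form of (1.3) that contain tachyons are

$$
\begin{aligned}
\mathcal L_4={}&-\tfrac18\rho^2+\tfrac14\rho\,\partial\Phi_+\!\cdot\partial\Phi_--\tfrac18(\partial\Phi_+)^2(\partial\Phi_-)^2\\
&+\tfrac18\left(\partial\Phi_+\!\cdot\partial\Phi_--\rho\right)F_{\mu\nu}F_{\mu\nu}-\tfrac12\,\partial_\mu\Phi_+\partial_\nu\Phi_-F_{\mu\lambda}F_{\nu\lambda}.
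\end{aligned} \tag{3.6}
$$

Let $V$ denote the quartic vertex evaluated on canonically normalized waves, $\Phi_\pm=\sqrt2\,e^{iP\cdot x}$ and $A=\zeta e^{iP\cdot x}$. For four tachyons with charges $(+,-,+,-)$,

$$
V_{TTTT}=-2+(4+2s_{13})-2(1+s_{13})^2=-2s_{13}(1+s_{13}). \tag{3.7}
$$

For photons $1,2$ and tachyons $3,4$, define

$$
f_i^{\mu\nu}=P_i^\mu\zeta_i^\nu-P_i^\nu\zeta_i^\mu,\qquad W=(f_1P_3)\cdot(f_2P_3),\qquad w=(\zeta_1\cdot P_2)(\zeta_2\cdot P_1).
$$

The quantity $W$ is gauge invariant and $O(\epsilon^2)$. In the gauge $\zeta_1\cdot P_3=\zeta_2\cdot P_3=0$ it equals $s_{13}s_{14}\,\zeta_1\cdot\zeta_2$. In this gauge the second line of (3.6) gives

$$
V_{AATT}=s_{12}(s_{12}\,\zeta_1\cdot\zeta_2-w)-(s_{13}^2+s_{14}^2)\,\zeta_1\cdot\zeta_2+s_{12}w=2W. \tag{3.8}
$$

On the disk, place legs $1,2,3,4$ at $y,1,0,\infty$. In type II, take legs 3 and 4 in the $-1$ picture. Normalize all vertex operators to have unit two-point functions. The amplitude is then a constant, common to the three cases, times an integral $I$ over the real $y$ axis.

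Set $(b,c,d)=2\alpha'(s_{13},s_{12},s_{14})$, so that $b+c+d=0$. All the integrals we need take the form

$$
I=\int_{-\infty}^\infty dy\,|y|^b\,|1-y|^{c-2}\,n(y),
$$

with the numerators below. The first row is written in the gauge used above.

| Amplitude | Bosonic | Type II |
|---|---|---|
| $AATT$ | $\zeta_1\cdot\zeta_2-2w$ | $(1-c)\,\zeta_1\cdot\zeta_2$ |
| $TTTT$ | $y^2$ | $(1-c)\,y$ |

For $a_1+a_2+a_3=1$, the three beta functions that make up such an integral combine into

$$
\int_{-\infty}^\infty dy\,|y|^{a_1-1}|1-y|^{a_2-1}=\sqrt\pi\,\prod_{i=1}^3\frac{\Gamma(a_i/2)}{\Gamma((1-a_i)/2)}.
$$

The integral with $n=1$ is therefore

$$
J=-\frac{\pi^2}{2}\,\frac{bd}{1-c}\,H,\qquad H=\prod_{u=b,c,d}\frac{\Gamma(\frac{1+u}2)}{\sqrt\pi\,\Gamma(1-\frac u2)}=1+\frac{\pi^2}{24}(b^2+c^2+d^2)+\cdots . \tag{3.9}
$$

The linear term in $H$ cancels because $b+c+d=0$. Integration by parts gives $-(1+b)J/d$ for $n=y$, and $-(1+b)(2+b)J/[d(1-d)]$ for $n=y^2$. Using $(1-c)(1-d)=1+b+cd$, we obtain

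$$
I_{TTTT}=2\pi^2\alpha'^2\,s_{13}(1+s_{13})\,H\times
\begin{cases}\dfrac{1+b}{1+b+cd}&\text{bosonic},\\[2mm] 1&\text{type II}.\end{cases} \tag{3.10}
$$

For the mixed amplitude, type II gives $I_{AATT}=-2\pi^2\alpha'^2\,WH$. The bosonic string gives the same expression plus $2(s_{12}\,\zeta_1\cdot\zeta_2-w)J$. The bracket is gauge invariant and $O(\epsilon^2)$, while $J=O(\epsilon^4)$.

Comparing with (3.7) and (3.8), we find in both theories

$$
I=-\pi^2\alpha'^2\,V+O(\epsilon^6). \tag{3.11}
$$

The four-photon amplitude is known to begin at fourth order in the momenta, where it equals the Born-Infeld amplitude with tension $\tau_p$ [19]. To compare normalizations, take $\zeta_3=\zeta_4$ to be a unit vector orthogonal to all the other vectors. The disk integrand is then the one in the first row of the table. The Born-Infeld vertex, which comes from $\frac18(\partial Y)^2F^2-\frac12\partial_\mu Y\partial_\nu YF_{\mu\lambda}F_{\nu\lambda}$, is again (3.8).

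The constant in (3.11) is thus the same in all three cases, and the overall coefficient of (1.3) is the brane tension. This proves (2.3) for $N=4$.

**Higher amplitudes.** We need one algebraic fact. *For $N\geq6$, a non-zero polynomial $D$ in the invariants, homogeneous of degree $r$ in the $\vec k_i$ and vanishing in every soft limit, has $r\geq N-1$.*

To see this, choose a generic configuration (3.1) at which $D\neq0$. Rescale $\vec k_i\to t_i\vec k_i$ for $i<N$, and determine $\vec k_N$ from momentum conservation. The configuration stays on shell provided

$$
Q(t)=\sum_{i<j<N}s_{ij}t_it_j=0,\qquad \sum_{j<N}e_{Nj}t_j=0,
$$

where the linear condition is present only if leg $N$ is a photon. These equations define a projective quadric $X$.

For generic $s_{ij}$, the restriction of $Q$ to any three or more of the coordinates $t_i$ is non-degenerate. The linear condition lowers its rank by at most two. This has three consequences:

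- The quadric $X$ has rank at least $N-3\geq3$, so it is irreducible.
- Each section $X\cap\{t_i=0\}$ has rank at least $N-4\geq2$, so it has degree two as a set.
- On $t_i=t_j=0$ the rank is at least $N-5\geq1$, so no two of these sections share a component.

Now $D(t)$ is a form of degree $r$ that does not vanish identically on $X$. By Bézout's theorem its zero set in $X$ has degree at most $2r$. This set contains all $N-1$ sections, so $2r\geq2(N-1)$, as claimed.

We can now complete the induction. Let $N\geq6$ be even, and suppose (2.3) holds with fewer legs. The residue of $\mathcal A_N-\mathcal A_N^{\rm eff}$ at $\vec k_S^{\,2}=0$ is proportional to

$$
(\mathcal A_L-\mathcal A_L^{\rm eff})\,\mathcal A_R+\mathcal A_L^{\rm eff}\,(\mathcal A_R-\mathcal A_R^{\rm eff}),
$$

with polarization indices contracted in a photon channel. All its terms have degree at least $5+2=7$, so poles first appear in the difference at degree five.

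The terms of degree at most four in $\mathcal A_N-\mathcal A_N^{\rm eff}$ are therefore polynomials. They vanish in every soft limit, and their degree is less than $N-1$. Hence they are zero, which proves (2.3).

## 4. Discussion

The accuracy of (1.3) in the tachyon sector is the best possible for an action of its kind. A quartic vertex built from $\Phi_\pm$ and their first derivatives is at most quadratic in the $s_{ij}$, whereas (3.10) has a non-zero cubic term in both theories. Higher derivatives are thus required at order $\epsilon^6$. The argument of section 3 shows that this order is determined, for all $N$, by the four- and six-point amplitudes. We have not computed the latter to that order.

How does (1.3) compare with (1.1)? The quartic tachyon terms of (1.1) in Euclidean signature are

$$
\tfrac5{24}\tilde T^4-\tfrac14\tilde T^2(\partial\tilde T)^2-\tfrac18(\partial\tilde T)^4 .
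$$

They give the vertex

$$
3-\sum_{j=2}^4(P_1\cdot P_j)^2=-4s_{13}-(s_{12}^2+s_{13}^2+s_{14}^2). \tag{4.1}
$$

At order $\epsilon^2$ this is twice the string value (3.7). The vertices of (1.1) with two or four photons are correct, so the discrepancy is not a matter of overall normalization.

One can make the comparison to all orders in the tachyon, for the whole class of Lagrangians considered in [2]. These are even analytic functions $\mathcal L(T,v^2)$ of a real field, with $v^2=(\partial T)^2$, for which $T=\sqrt h\cos(x+\varphi)$ is a solution for all constant $h,\varphi$. The recursion relation of [2] implies that $\partial_v^2\mathcal L=\mu(T^2+v^2)$, where the power series $\mu$ is arbitrary and determines $\mathcal L$ up to a constant. With $T=\sinh\tilde T$, the action (1.1) corresponds to

$$
\mathcal L=\frac{\sqrt{1+T^2+v^2}}{1+T^2},\qquad \mu(h)=(1+h)^{-3/2}.
$$

Let $h$ and $\varphi$ vary slowly in the directions transverse to $x$. Higher harmonics in $x$ are sourced at order $\epsilon^2$, so they affect the action only at order $\epsilon^4$. The leading amplitudes therefore follow from the average of $\mathcal L$ over $x$:

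$$
\langle\mathcal L\rangle={\rm const}+\frac12\left[U(\nabla\varphi)^2+\tilde U\,\frac{(\nabla h)^2}{4h^2}\right], \tag{4.2}
$$

$$
U=2h\left\langle\frac{\partial\mathcal L}{\partial v^2}\sin^2(x+\varphi)\right\rangle,\qquad \tilde U=2h\left\langle\frac{\partial\mathcal L}{\partial v^2}\cos^2(x+\varphi)\right\rangle .
$$

For (1.1), the identity $\langle(1+h\cos^2x)^{-1}\rangle=(1+h)^{-1/2}$ gives

$$
U=1-(1+h)^{-1/2},\qquad U+\tilde U=\frac h{1+h}.
$$

In general $U$ and $\tilde U$ are linear in $\mu$, and the term $h^{n-1}$ in $\mu$ contributes only to $h^n$. Every Taylor coefficient of $(1+h)^{-3/2}$ is non-zero, so this one example determines the general relation:

$$
\mu=2U',\qquad U=\sum_{n\geq1}u_nh^n,\qquad U+\tilde U=\sum_{n\geq1}\frac{(2n)!!}{(2n-1)!!}\,u_nh^n. \tag{4.3}
$$

Using $\rho=U(h)$ as a coordinate, the sigma model metric in (4.2) is

$$
\rho\,d\varphi^2+G(\rho)\frac{d\rho^2}{4\rho},\qquad G=\frac{U\tilde U}{(hU')^2}.
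$$

The function $G$ is measured by the S-matrix. If two such functions first differ at order $\rho^{n-1}$, the $2n$-point amplitudes differ by the vertex $\rho^{n-2}(\nabla\rho)^2$. On shell this is a non-zero multiple of $(\sum_{\eta_i=1}\vec k_i)^2$. From (3.3) and the expressions above,

$$
G_{\rm string}=\frac1{1-\rho},\qquad G_{(1.1)}=\frac1{(1-\rho)(1-\rho/2)^2}=1+2\rho+\frac{11}4\rho^2+\cdots . \tag{4.4}
$$

The first formula encodes all the constants left open in [4]. The second shows that (1.1) cannot be repaired by a rescaling, even if one ignores the photons. Doubling the action corrects the four-point amplitude, but gives $G=1+\rho+\frac{11}{16}\rho^2+\cdots$, which fails at six points.

The class studied in [2] does contain a Lagrangian with the correct leading amplitudes. It is given by the solution of

$$
U\tilde U(1-U)=(hU')^2,\qquad\text{namely}\qquad U=\frac h2-\frac{3h^2}{16}+\frac{115h^3}{1792}+\cdots . \tag{4.5}
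$$

Once $u_1=\frac12$ is fixed by the kinetic term, the formal series exists and is unique. Indeed, $u_n$ first enters (4.5) with a coefficient proportional to $(2n)!!/(2n-1)!!-2n$, which is negative for $n\geq2$. The counting of parameters in [2] is therefore correct. It is the conjectured identification with the unintegrated partition sum that selects the wrong member of the class for the S-matrix.

No member of this class is correct at order $\epsilon^4$. Its four-point vertex is always a multiple of (4.1), which depends on $s_{12}s_{14}$ as well as on $s_{13}$.

Since (1.3) was obtained to all orders in the fields, it can be tested at finite $T_+T_-$ against exact results that played no part in the derivation. For homogeneous fields the Lagrangian is $-\tau_p(1-\Phi_+\Phi_--\dot\Phi_+\dot\Phi_-)^{1/2}$. It has the solutions $\Phi_\pm=T_\pm e^{\pm x^0}$ for all constant $T_\pm$, with energy density

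$$
E=\tau_p(1-T_+T_-).
$$

The boundary interaction $\lambda\cosh X^0$ has $E=\tau_p\cos^2\pi\lambda$ [20]. This identifies $\beta=\pi\lambda$ in (3.2), and leaves no freedom in the spectrum of fluctuations.

Expand about the Euclidean solution with $u=\delta\beta$ and $\tilde u=\sin\beta\,\delta\varphi$, now allowing dependence on $x$. The quadratic Lagrangian is

$$
\tfrac12\left[(\nabla u)^2+(\nabla\tilde u)^2\right]+\tfrac12\cos^2\!\beta\left[(\partial_xu)^2+(\partial_x\tilde u)^2\right]+2\cos\beta\;u\,\partial_x\tilde u .
$$

Modes of Bloch momentum $q$ obey

$$
\vec k^{\,2}+(1\pm q\cos\pi\lambda)^2=1. \tag{4.6}
$$

In the bosonic string the exact band structure is known [11]. For these modes it gives

$$
\vec k^{\,2}+(1\pm\Delta)^2=1,\qquad \sin\pi\Delta=\cos\pi\lambda\,\sin\pi q .
$$

Since $\Delta=q\cos\pi\lambda+O(q^3)$ and $q=O(\epsilon^2)$, the two spectra agree through order $\epsilon^4$ for every $\lambda$.

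Two limits are also worth noting. At $\beta=\pi/2$ the Euclidean Lagrangian reduces to $\tau_p|\partial(x+\varphi)|$, which measures the area of the surfaces of constant phase. The tension per period is $2\pi\tau_p$. This is the tension of one D$(p-1)$-brane in the bosonic string, and of a brane and an antibrane in type II.

At $\Phi_-=0$, the equation for $\Phi_+$ is exactly linear. In particular, $\Phi_+=(c_0+\vec c\cdot\vec x)\,e^{x^0}$ is a solution. This profile was argued in [5] to be exactly marginal, and was noted there not to solve the equations of [2].

The action (1.3) has a suggestive geometry. It is the DBI action of a brane probing the metric and dilaton of the $SU(2)_k/U(1)$ coset [21], or of its two-dimensional black hole continuation when $\Phi_\pm$ are real. The level is $k=1$ for the bosonic string and $k=2$ for the superstring. These are the values at which the coset central charges, $2(k-1)/(k+2)$ and $3-6/k$, vanish. A special role for $k=2$ also appeared in the fivebrane picture of the tachyon [22]. We have not used this observation, and it would be interesting to know whether it leads to an independent derivation.

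Finally, our results concern tree level open string amplitudes on a single brane. The time-dependent pressure found in [20] is a source for closed strings with non-zero integer $P_x$, and such couplings are not contained in (1.3). Its canonical pressure on the homogeneous solutions is $-\tau_p$, which is only the zeroth Fourier component of the boundary state result. Extending the matching to amplitudes with a closed string insertion remains open.
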